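\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[A criterion for Voisin's conjecture]{A Short Proof of a Criterion for Voisin's Conjecture on Zero--cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bini, Laterveer and Pacienza gave a criterion for a variety of dimension $n\le 5$ with $p_g=1$ to satisfy Voisin's conjecture on $0$--cycles. We give a short argument that needs neither Chow--K\"unneth decompositions nor the Lefschetz standard conjecture. It proves the criterion in full for odd $n$. For even $n$ the original proof has a gap, and our argument needs one Hodge class to be algebraic. We show that this is automatic for motives of abelian type, and that for surfaces it is equivalent to the conclusion.
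\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $n$, and let $A^n_{hom}(X)$ be its Chow group of $0$--cycles of degree zero. This group is very large as soon as $p_g(X)>0$. When $p_g(X)=1$, its elements are nevertheless expected to commute up to sign under the exterior product:

\begin{conjecture}[Voisin \cite{V1}]\label{conj}
Suppose that $p_g(X)=1$ and that $h^{i,0}(X)=0$ for $0<i<n$. Then for all $a,a'\in A^n_{hom}(X)$,
\[ a\times a'=(-1)^n\,a'\times a\quad\hbox{in } A^{2n}(X\times X). \]
\end{conjecture}

This note concerns the criterion for Conjecture \ref{conj} stated by Bini, Laterveer and Pacienza \cite[Theorem 4.1]{BLP}. All references are to the arXiv text of their paper. We prove the following (see Sections 2 and 3 for the terminology).

\begin{introthm}[=Theorem \ref{main}]
Let $X$ have dimension $n\le 5$ and $p_g(X)=1$. Suppose that:
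\begin{enumerate}
\item[(i)] some $n$--fold $X'$ with finite--dimensional motive rationally dominates $X$;
\item[(ii)] $X$ is $\wt N^1$--maximal;
\item[(iii)] $\wt N^1H^i(X)=H^i(X)$ for $0<i<n$.
\end{enumerate}
If $n$ is even, suppose also that:
\begin{enumerate}
\item[$(*)$] the line $\wedge^2H^n_{tr}(X)\subset H^{2n}(X\times X)$ is spanned by an algebraic class.
\end{enumerate}
Then $X$ satisfies Conjecture \ref{conj}.
\end{introthm}

For $n=1,3,5$ this is the theorem of \cite{BLP} with one hypothesis removed, namely the Lefschetz standard conjecture $B(X')$.

For $n=2,4$ the theorem is stated in \cite{BLP} without $(*)$, and \emph{we do not prove it in that generality}. The proof given there also uses $(*)$, but derives it from an incorrect dimension count (Remark \ref{gap}). Here is what we can prove without assuming $(*)$.

\begin{introprop}[=Propositions \ref{suff}, \ref{nec} and \ref{triple}]
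Let $X$ have dimension $2$ or $4$ and $p_g(X)=1$, and assume {\rm (i)--(iii)}.
\begin{enumerate}
\item If the motive of $X'$ is of abelian type, then $(*)$ and Conjecture \ref{conj} hold.
\item If $n=2$, Conjecture \ref{conj} for $X$ is equivalent to $(*)$, and also to the Hodge conjecture for $X\times X$.
\item In all cases, $a\times a'\times a''=a'\times a\times a''$ for $a,a',a''\in A^n_{hom}(X)$.
\end{enumerate}
\end{introprop}

As far as we know, every motive that has been proved finite--dimensional is of abelian type (cf.\ \cite[Remark 2.5]{BLP}), so (1) covers all cases in which (i) can at present be checked. By (2), any proof of the unrestricted statement would establish the Hodge conjecture for the squares of all these surfaces. We recall, without having rechecked it, that the journal version of \cite{BLP} adds as a hypothesis the Hodge conjecture for the square of an $n$--fold dominating $X$. We therefore claim no priority for noticing the difficulty. The statement so amended follows from ours for every $n\le5$, by Proposition \ref{suff}(a).

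The proof in \cite{BLP} rests on Vial's refined K\"unneth and Chow--K\"unneth decompositions \cite[Theorems 1 and 2]{Vi}. There, cohomological projectors are constructed, lifted to orthogonal idempotents modulo rational equivalence, and moved from $X'$ to $X$; their action on $0$--cycles must then be determined. We bypass all these steps. Starting from the diagonal of $X$, we change it only by correspondences that visibly kill $A^n_{hom}(X)$, so the action on this group is known from the outset. A single formula (\ref{p}) gives the correspondence we need, and it does not have to be idempotent. The proof, which is complete at the end of Section 4, uses only classical Hodge theory and one application of Kimura's nilpotence theorem.

Two ideas are borrowed. Combining a polarization with the Cayley--Hamilton theorem is a classical device \cite{Kl}, applied to the niveau filtration by Vial \cite[Section 1]{Vi}; Lemma \ref{theta} is an elementary piece of his argument, proved here in full. Applying nilpotence to an antisymmetrizer on $X\times X$ is the strategy of Laterveer \cite[Proposition 5]{La} and of \cite{BLP}. For Cynk--Hulek varieties of any dimension, Conjecture \ref{conj} was proved by Laterveer and Vial \cite{LV} through an explicit computation of the motive.

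\begin{conventions}
Varieties are smooth and projective over $\C$, and $n=\dim X\ge1$. Chow groups $A^j(-)$, $A_j(-)$ and cohomology $H^j(-)$ have rational coefficients. Orthogonality refers to the Poincar\'e pairing $\langle\ ,\ \rangle$. The transpose ${}^t\Gamma$ of a correspondence acts by the adjoint $\Gamma^*$ of $\Gamma_*$, and $\Gamma\otimes\Gamma'$ is the product of two correspondences. On any variety, $L$ denotes the correspondence given by intersecting with a fixed ample class.
\end{conventions}

\section{Preliminaries}

\subsection{Nilpotence}

Finite--dimensionality enters only through the following result.

\begin{theorem}[Kimura {\cite[Corollary 5.11 and Proposition 7.5]{Ki}}]\label{kimura}
The class of varieties with finite--dimensional motive is closed under products. If $Y$ is in this class, every homologically trivial element of $A^{\dim Y}(Y\times Y)$ is nilpotent under composition.
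\end{theorem}

\begin{lemma}\label{fixed}
Let $Y$ be an $m$--fold, rationally dominated by an $m$--fold $Y'$ with finite--dimensional motive. Let $R\in A^m(Y\times Y)$ be homologically trivial. If $z\in A_0(Y)$ satisfies $R_*z=z$, then $z=0$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the closure of the graph of $Y'\dashrightarrow Y$, and $d$ the degree of this map. We have $\Psi_*\Psi^*y=dy$ for $y$ in a dense open subset of $Y$, and such points generate $A_0(Y)$. So ${}^t\Psi\circ R\circ\Psi$ multiplies $\Psi^*z$ by $d$. This correspondence is nilpotent by Theorem \ref{kimura}. Hence $\Psi^*z=0$, and $dz=\Psi_*\Psi^*z=0$.
\end{proof}

\subsection{The niveau filtration}

Only the first step of the filtration is needed.

\begin{definition}[cf.\ \cite{Vi}]\label{niveau}
The subspace $\wt N^1H^i(X)$ is the sum of the images of the maps
\[ \Gamma_*\colon H^{i-2}(Z)\to H^i(X), \]
where $Z$ is a variety of dimension $i-2$ and $\Gamma\in A^{i-1}(Z\times X)$.
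\end{definition}

If $Z$ is allowed to be disconnected, a single pair $(Z,\Gamma)$ gives the whole subspace.

\begin{lemma}\label{theta}
Let $0<i\le n\le5$. There is a correspondence $\theta_i\in A^i(X\times X)$ that kills $A^n(X)$ and $H^{n,0}(X)$, and maps $H^{2n-i}(X)$ onto $\wt N^1H^i(X)$.
\end{lemma}

\begin{proof}
Take $\theta_1=0$. For $i\ge2$, put $m=i-2\le3$ and choose $(Z,\Gamma)$ as in Definition \ref{niveau} with $\Gamma_*H^m(Z)=\wt N^1H^i(X)$.

There is a correspondence $s\in A^m(Z\times Z)$ acting as $+1$ on the primitive part of $H^m(Z)$ and as $-1$ on $LH^{m-2}(Z)$. For $m\le1$, take $s=\Delta_Z$. For $m=2,3$, the inverse of $L^2\colon H^{m-2}(Z)\to H^{m+2}(Z)$ is a Hodge class of degree $2m-4\le2$ on $Z\times Z$. By the Lefschetz $(1,1)$ theorem it is the class of a cycle $\lambda$, and we take $s=\Delta_Z-2L\circ\lambda\circ L$. Now set
\[ \theta_i:=\Gamma\circ s\circ{}^t\Gamma. \]
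The map $\Gamma^*$ sends $A^n(X)$ to $A^{i-1}(Z)=0$ and $H^{n,0}(X)$ to $H^{i-1,i-1-n}(Z)=0$, so $\theta_i$ kills both groups.

As $m\le3$, all of $H^{m-2}(Z)$ is primitive. The Hodge--Riemann relations thus say that $\langle x,s_*y\rangle$ is, up to sign, a polarization of $H^m(Z)$. It is therefore non--degenerate on the Hodge substructure $V:=\Gamma^*H^{2n-i}(X)$, that is,
\[ H^m(Z)=s_*V\oplus V^\perp. \]
Since $V^\perp$ is the kernel of $\Gamma_*$, we get $\Gamma_*s_*V=\Gamma_*H^m(Z)$, as required.
\end{proof}

\section{$\wt N^1$--maximality}

\begin{definition}[{\cite[Section 3]{BLP}}]
An $n$--fold $X$ is \emph{$\wt N^1$--maximal} if
\[ \wt N^1H^n(X)\otimes\C=\bigoplus_{0<j<n}H^{j,n-j}(X). \]
\end{definition}

This is equivalent to the formulation in \cite{BLP}, because the coniveau subspace $N^1H^n(X)\otimes\C$ always lies between the two sides. For such $X$, let $T=H^n_{tr}(X)$ be the orthogonal of $\wt N^1H^n(X)$ in $H^n(X)$. Then
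\[ T_\C=H^{n,0}\oplus H^{0,n},\qquad H^n(X)=T\oplus\wt N^1H^n(X). \]

\begin{proposition}\label{proj}
Let $X$ be $\wt N^1$--maximal of dimension $n\le5$, with $\wt N^1H^i(X)=H^i(X)$ for $0<i<n$. There is $p\in A^n(X\times X)$ that acts on $A^n_{hom}(X)$ as the identity, and on $H^*(X)$ as the orthogonal projector onto $T$.
\end{proposition}

\begin{proof}
Put $M^n=\wt N^1H^n(X)$ and $M^k=H^k(X)$ for $k\ne n$, so that $\bigoplus_kM^k$ is the orthogonal of $T$ in $H^*(X)$. Elements of $A^n(X\times X)$ preserve Hodge types, hence preserve each $M^k$. Choose a point $o\in X$ and define $u_0,\dots,u_{2n}\in A^n(X\times X)$ by
\[ u_0=o\times X,\qquad u_i=\theta_i\circ L^{n-i},\qquad u_{2n-i}=L^{n-i}\circ\theta_i,\qquad u_{2n}=X\times o, \]
where $0<i\le n$. Each $u_k$ kills $A^n_{hom}(X)$ and $H^{n,0}(X)$, since $u_0$, $u_{2n}$, $L$ and the $\theta_i$ do. By conjugation, each $u_k$ kills $T$.

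Moreover, $u_k$ is bijective on $M^k$. This is clear for $k=0,2n$. For $k=n$, it holds because $\theta_n$ kills $T$ and maps $T\oplus M^n$ onto $M^n$. For the other $k$, note that when $0<i<n$ both $\theta_i\colon H^{2n-i}(X)\to H^i(X)$ and $L^{n-i}\colon H^i(X)\to H^{2n-i}(X)$ are bijective.

We may thus rescale the characteristic polynomial $P_k$ of $u_k$ on $M^k$ so that $P_k(0)=1$. Set
\begin{equation}\label{p}
p:=P_0(u_0)\circ P_1(u_1)\circ\cdots\circ P_{2n}(u_{2n}).
\end{equation}
Every factor is the identity on $A^n_{hom}(X)$ and on $T$. Every factor preserves $M^k$, and $P_k(u_k)$ kills it by Cayley--Hamilton.
\end{proof}

\section{The criterion}

Suppose now that $p_g(X)=1$, so $\dim T=2$. The alternating tensors form a line $\wedge^2T\subset T\otimes T\subset H^{2n}(X\times X)$, of Hodge type $(n,n)$. The involution $\iota$ of $X\times X$ that swaps the factors satisfies
\begin{equation}\label{sign}
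\iota_*(x\otimes y)=(-1)^n\,y\otimes x\qquad(x,y\in T).
\end{equation}

\begin{theorem}\label{main}
Let $X$ have dimension $n\le 5$ and $p_g(X)=1$. Suppose that:
\begin{enumerate}
\item[(i)] some $n$--fold $X'$ with finite--dimensional motive rationally dominates $X$;
\item[(ii)] $X$ is $\wt N^1$--maximal;
\item[(iii)] $\wt N^1H^i(X)=H^i(X)$ for $0<i<n$.
\end{enumerate}
If $n$ is even, suppose also that:
\begin{enumerate}
\item[$(*)$] the line $\wedge^2T$ is spanned by the class $w$ of a cycle $W\in A^n(X\times X)$.
\end{enumerate}
Then $a\times a'=(-1)^n\,a'\times a$ in $A^{2n}(X\times X)$ for all $a,a'\in A^n_{hom}(X)$.
\end{theorem}

\begin{proof}
Let $p$ be as in Proposition \ref{proj}. Being the class of the orthogonal projector onto $T$, the class $[p]$ is a non--zero $\iota$--invariant element of $T\otimes T$. If $n$ is odd it is alternating, by (\ref{sign}), so $(*)$ holds with $W=p$. We may therefore use $(*)$ for every $n$.

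Consider
\begin{equation}\label{Theta}
\Theta:=\tfrac12\bigl(\Delta_{X\times X}-(-1)^n\Gamma_\iota\bigr)\circ(p\otimes p)\ \in A^{2n}(X^2\times X^2),
\end{equation}
where $\Gamma_\iota$ is the graph of $\iota$. On cohomology the two factors are commuting self--adjoint projectors. By (\ref{sign}), their product is the orthogonal projector onto $\wedge^2T=\QQ w$. So $\langle w,w\rangle\ne0$ and $\Theta_*v=\langle v,w\rangle w/\langle w,w\rangle$ for all $v\in H^*(X^2)$. This means that
\[ R:=\Theta-\frac{W\times W}{\langle w,w\rangle} \]
is homologically trivial.

Let $z=a\times a'-(-1)^na'\times a$. Both factors of (\ref{Theta}) fix $z$. The correspondence $W\times W$ kills $z$, because $z\cdot W\in A^{3n}(X^2)=0$. Hence $R_*z=z$, and Lemma \ref{fixed} for $X'\times X'\dashrightarrow X\times X$ gives $z=0$.
\end{proof}

\begin{remark}\label{gap}
In \cite[Lemma 4.7]{BLP}, as in \cite[Lemma 9]{La}, it is claimed that the Hodge classes in $T\otimes T$ form a single line, spanned by $[p]$. This would give $(*)$ for all $n$. The argument is that a real class $\lambda c+\mu\bar c$, with $c$ spanning $H^{n,0}\otimes H^{0,n}$, must have $\lambda=\mu$. But reality only gives $\mu=\bar\lambda$. For $n$ even the claim always fails: by (\ref{sign}) the Hodge class $[p]$ is a \emph{symmetric} tensor, so it does not lie on the line of Hodge classes $\wedge^2T$.
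\end{remark}

\section{Applications in even dimension}

In this section $n\in\{2,4\}$, $p_g(X)=1$, and $X$ satisfies (i)--(iii). Condition $(*)$ is not assumed. We keep the correspondences $p$ and $\Theta$, and $w$ denotes a generator of $\wedge^2T$. The description of $\Theta_*$ as the orthogonal projector onto $\QQ w$ did not use $(*)$.

\subsection{Sufficient conditions}

A motive is \emph{of abelian type} if it is a direct summand of a finite sum of Tate twists of motives of abelian varieties.

\begin{proposition}\label{suff}
Condition $(*)$, and hence Conjecture \ref{conj}, holds for $X$ in each of the following cases:
\begin{enumerate}
\item[(a)] the Hodge conjecture holds for $X''\times X''$, for some $n$--fold $X''$ that rationally dominates $X$;
\item[(b)] some $g\in A^n(X\times X)$ acts on $H^{n,0}(X)$ by a non--real scalar;
\item[(c)] the motive of $X'$ is of abelian type.
\end{enumerate}
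\end{proposition}

\begin{proof}
Let $\sigma$ span $H^{n,0}(X)$. If $\Psi$ is the closed graph of a dominant rational map of degree $d$ from an $n$--fold to $X$, then $\Psi_*\Psi^*\sigma=d\sigma$. Hence $\Psi_*\Psi^*=d$ on $T$.

(a) The Hodge class $(\Psi\otimes\Psi)^*w$ on $X''\times X''$ is algebraic, and $(\Psi\otimes\Psi)_*$ sends it to $d^2w$.

(b) Let $g_*\sigma=\mu\sigma$ and $q=g\circ p$. The class of $q$ lies in $T\otimes T$. Since $q_*\bar\sigma=\bar\mu\bar\sigma$, adjunction gives $q^*\sigma=\bar\mu\sigma$. So the class of $W=q-{}^tq$ is non--zero, and it is alternating by (\ref{sign}).

(c) The diagonal of $X'$ is a sum of correspondences that factor through abelian varieties. Inserting it in $\Psi_*\Psi^*\sigma=d\sigma$, we find an abelian variety $A$ and correspondences $\alpha$ from $X$ to $A$ and $\beta$ from $A$ to $X$, with $\beta\circ\alpha\in A^n(X\times X)$ and $\beta_*\alpha_*\sigma\ne0$. Up to a Tate twist, $\alpha_*$ identifies $T$ with a Hodge substructure $T'$ of some $H^k(A)=\wedge^kH^1(A)$.

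Let $G\subset GL(H^1(A))$ be the Hodge group, i.e.\ the smallest $\QQ$--subgroup whose real points contain the circle that defines the Hodge decomposition. It is connected and reductive, preserves Hodge substructures, and fixes Hodge tensors (cf.\ \cite[Section 3]{De}). So it preserves $T'$ and the symmetric form carried over from $T$. This gives a homomorphism $\rho\colon G\to SO(T')$ to a one--dimensional torus. It is non--trivial, since the circle acts non--trivially on $\alpha_*\sigma$. As $\rho$ kills the derived group, it is surjective on the connected centre of $G$. Rational points of a torus are Zariski dense, so some central $c\in G(\QQ)$ has $\rho(c)\ne\pm1$.

Being central, $c$ is an automorphism of the Hodge structure $H^1(A)$. So a positive integer multiple of $c$ equals $f^*$ for an endomorphism $f$ of $A$. Also, $\rho(c)$ multiplies $\alpha_*\sigma$ by a scalar $\nu\ne\pm1$ with $\nu\bar\nu=1$, and such a $\nu$ is not real. Therefore one of $\beta\circ\alpha$ and $\beta\circ{}^t\Gamma_f\circ\alpha$ acts on $\sigma$ by a non--real scalar, and (b) applies.
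\end{proof}

\begin{remark}
The even--dimensional examples in \cite[Section 5]{BLP} are rationally dominated by products of curves. By (c), they are not affected by Remark \ref{gap}. For the Fermat sextic fourfold (b) is enough: multiplying one coordinate by $e^{\pi i/3}$ multiplies the holomorphic $4$--form by $e^{\pi i/3}$.
\end{remark}

\subsection{Surfaces: a converse}

The next argument is the one by which Voisin relates Conjecture \ref{conj} to the generalized Hodge conjecture (cf.\ \cite[Remark 2.2]{BLP}), followed by the Lefschetz $(1,1)$ theorem.

\begin{proposition}\label{nec}
For $n=2$, the following are equivalent: Conjecture \ref{conj} for $X$; condition $(*)$; the Hodge conjecture for $X\times X$.
\end{proposition}

\begin{proof}
Condition $(*)$ implies Conjecture \ref{conj} by Theorem \ref{main}. Conversely, assume the conjecture. As $p$ kills $H^4(X)$, the cycle $p_*x$ has degree zero for every point $x$. So $\Theta$ kills every point of $X^2$. A correspondence that kills every point of its source is rationally equivalent to a cycle supported over a divisor of the source (\cite{BS}, \cite[Corollary 10.20]{V2}). Thus $\Theta=(j\times\mathrm{id})_*\Theta'$, where $j\colon\wt D\to X^2$ desingularizes a divisor and $\Theta'$ is a cycle on $\wt D\times X^2$. Then
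\[ w=\Theta^*w=j_*\bigl((\Theta')^*w\bigr). \]
Here $(\Theta')^*w$ is a Hodge class in $H^2(\wt D)$, hence algebraic. This proves $(*)$.

On the fourfold $X^2$, the Hodge conjecture is known outside degree $4$. The space $H^*(X)$ is spanned by $T$ and algebraic classes, and $T$ contains no non--zero Hodge class. So only the Hodge classes in $T\otimes T$ are in question. The $(2,2)$--part of $T_\C\otimes T_\C$ has dimension $2$, so these classes are spanned by $[p]$ and $w$. Hence the Hodge conjecture for $X^2$ is equivalent to $(*)$.
\end{proof}

\subsection{Triple products: a weak version}

One more factor makes $(*)$ unnecessary.

\begin{proposition}\label{triple}
For all $a,a',a''\in A^n_{hom}(X)$,
\[ a\times a'\times a''=a'\times a\times a''\quad\hbox{in }A^{3n}(X^3). \]
\end{proposition}

\begin{proof}
The correspondence $E=\Theta\otimes p$ fixes $z=(a\times a'-a'\times a)\times a''$, and acts on $H^*(X^3)$ as a projector onto $w\otimes T$. Let $C$ be the correspondence from $X^3$ to $X$ that restricts to $X\times\Delta_X$ and then projects to the first factor. It lowers dimensions by $n$, so it kills $0$--cycles. For $x,y,t\in T_\C$ we have
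\[ C_*(x\otimes y\otimes t)=\langle y,t\rangle x,\qquad C^*x=x\otimes[\Delta_X]. \]
Take an orthonormal basis $e_1,e_2$ of $T_\C$, and put $\omega=e_1\otimes e_2-e_2\otimes e_1$. Then $C_*(\omega\otimes e_1)=-e_2$ and $C_*(\omega\otimes e_2)=e_1$. Since $(p\otimes p)_*[\Delta_X]=e_1\otimes e_1+e_2\otimes e_2$, we also have
\[ E_*C^*(-e_2)=\tfrac12\,\omega\otimes e_1,\qquad E_*C^*e_1=\tfrac12\,\omega\otimes e_2. \]
So $R=E-2E\circ{}^tC\circ C\circ E$ is homologically trivial. It fixes $z$, and Lemma \ref{fixed} for $X^3$ gives $z=0$.
\end{proof}

\section{Questions}

\begin{question}
Let $X$ have dimension $2$ or $4$ and $p_g(X)=1$. Do (i)--(iii) imply $(*)$ when the motive of $X'$ is not known to be of abelian type?
\end{question}

A positive answer would give the remaining cases of \cite[Theorem 4.1]{BLP}. A negative answer for a surface would disprove both that statement and the Hodge conjecture. The class $w$ changes sign under a reflection of $T$, whereas $[p]$ is invariant, so no tensor construction starting from $[p]$ can produce $w$. The same obstacle is noted for determinant classes of higher rank in \cite[Remark 6.12]{BBU}.

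\begin{thebibliography}{BBU}

\bibitem[BBU]{BBU} G. Baldi, G. Binyamini and D. Urbanik, Algebraic Hodge generic points are dense, arXiv:2606.08882.

\bibitem[BLP]{BLP} G. Bini, R. Laterveer and G. Pacienza, Voisin's conjecture for zero--cycles on Calabi--Yau varieties and their mirrors, arXiv:1706.00472; journal version in Adv. Geom. 20 (2020), 91--108.

\bibitem[BS]{BS} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem[De]{De} P. Deligne, Hodge cycles on abelian varieties, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[Ki]{Ki} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005), 173--201.

\bibitem[Kl]{Kl} S. Kleiman, Algebraic cycles and the Weil conjectures, in: Dix expos\'es sur la cohomologie des sch\'emas, North--Holland, 1968, 359--386.

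\bibitem[La]{La} R. Laterveer, Some results on a conjecture of Voisin for surfaces of geometric genus one, Boll. Unione Mat. Ital. 9 (2016); arXiv:1602.08683.

\bibitem[LV]{LV} R. Laterveer and C. Vial, On the Chow ring of Cynk--Hulek Calabi--Yau varieties and Schreieder varieties, Canad. J. Math. 72 (2020); arXiv:1712.03070.

\bibitem[Vi]{Vi} C. Vial, Niveau and coniveau filtrations on cohomology groups and Chow groups, Proc. London Math. Soc. 106 (2013), 410--444.

\bibitem[V1]{V1} C. Voisin, Remarks on zero--cycles of self--products of varieties, in: Moduli of vector bundles (M. Maruyama, ed.), Marcel Dekker, 1996, 265--285.

\bibitem[V2]{V2} C. Voisin, Hodge theory and complex algebraic geometry II, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
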